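# Short proofs of the factorization and vanishing theorems for Hahn polynomials of the hypergeometric distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Xu proved that Hahn polynomials with negative integer parameters vanish on the support of the hypergeometric distribution once their index leaves the range of orthogonality. In one variable they explained this by an explicit factorization. We derive both results from the product rule for finite differences and the binomial theorem. The factorization holds term by term, and the vanishing needs neither orthogonality nor a norm formula. The same computation gives a short proof of their basis theorem.

## 1. The theorems

Write $(t)_k=t(t+1)\cdots(t+k-1)$ and $[t]_k=t(t-1)\cdots(t-k+1)=(-1)^k(-t)_k$. For a vector $v$, let $|v|$ be the sum of its entries. Following [1], put

$$
Q_n(x;a,b,N)=\sum_{k=0}^n(-1)^k\binom nk\frac{(-x)_k\,(n-a-b-1)_k}{(-a)_k\,(-N)_k}.
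$$

This is the Hahn polynomial attached to the weight $\binom ax\binom b{N-x}$. The main result of [1] has a one-variable part, Theorem A, and a several-variable part, Theorem B.

**Theorem A** (factorization; [1, Theorem 2.4]). *Let $a,b,N$ be positive integers with $b\le N\le a+b$. Put $p=\min(a,N)$, $q=\max(a,N)$ and $s=N-b$. If $0\le m\le s-1$ and $n=p-s+1+m$, then*

$$
Q_n(x;a,b,N)=\frac{(1-s)_m}{(-p)_n}\,\prod_{j=s}^{p}(x-j)\cdot Q_m(x;s-1,q-p-1,q).
$$

*In particular, $Q_n$ vanishes on the support $\{s,\dots,p\}$ of the weight whenever $p-s<n\le p$.*

In several variables, let $\ell\in\mathbb N_0^{d+1}$ and $N\in\mathbb Z$, and set

$$
V(\ell,N)=\{x\in\mathbb Z^{d+1}:0\le x_j\le \ell_j,\ |x|=N\},\qquad w_\ell(x)=\prod_{j=1}^{d+1}\binom{\ell_j}{x_j}.
$$

Dropping the coordinate $x_{d+1}$ gives the lattice polyhedron of [1]. For $\nu\in\mathbb N_0^d$, define $a_j$ and $y_j$ by the descending recursion

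$$
a_d=\ell_{d+1},\quad y_d=x_{d+1},\qquad a_{j-1}=\ell_j+a_j-2\nu_j,\quad y_{j-1}=x_j+y_j-\nu_j. \tag{1}
$$

Thus $a_j=\sum_{i>j}\ell_i-2\sum_{i>j}\nu_i$. When $|x|=N$, we also have $x_j+y_j=N-\sum_{i<j}x_i-\sum_{i>j}\nu_i$ and $y_0=N-|\nu|$. The polynomials and the index set of [1] are therefore

$$
Q_\nu(x)=\prod_{j=1}^d(-x_j-y_j)_{\nu_j}\,Q_{\nu_j}(x_j;\ell_j,a_j,x_j+y_j),
$$

$$
H(\ell,N)=\{\nu\in\mathbb N_0^d:\ \nu_j\le\min(\ell_j,a_j)\text{ for }1\le j\le d,\ \ |\nu|\le\min(N,|\ell|-N)\}.
$$

**Theorem B** (vanishing; [1, Theorem 3.6]). *If $\nu_j\le\ell_j$ for $1\le j\le d$, then $Q_\nu$ is a well-defined polynomial. If moreover $\nu\notin H(\ell,N)$, then $Q_\nu$ vanishes on $V(\ell,N)$.*

We also prove the complementary basis theorem, which [1] quotes from [2]. It is not used in the proofs of Theorems A and B.

**Theorem C** (basis; [2] and [1, Theorem 3.5]). *Let $0\le N\le|\ell|$. The $Q_\nu$ with $\nu\in H(\ell,N)$ form an orthogonal basis of the functions on $V(\ell,N)$ for the probability weight $w_\ell/\binom{|\ell|}N$. In particular $|H(\ell,N)|=|V(\ell,N)|$. The squared norms are*

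$$
\frac{(-1)^{|\nu|}(-N)_{|\nu|}(-|\ell|)_{N+|\nu|}}{(-|\ell|)_N(-|\ell|)_{2|\nu|}}
\prod_{j=1}^d\frac{\nu_j!\,(-a_j)_{\nu_j}(-\ell_j-a_j-1)_{2\nu_j}}{(-\ell_j)_{\nu_j}(-\ell_j-a_j-1)_{\nu_j}}. \tag{2}
$$

In [1, 2], Theorems B and C carry the hypotheses $\ell_i\le N$ and $\ell_i+\ell_j\ge N$ for $i\ne j$. Theorem B also assumes $|\nu|\le N$ there. We need none of these.

## 2. Earlier proofs and what is new

**Theorem A.** The proof in [1] chains two tabulated ${}_3F_2$ transformations [3, 7.4.4.83 and 7.4.4.86] with the reflection formula for Hahn polynomials. It then treats $a>N$ separately. One step divides by $(a+1-N)_m$, which can be zero, for instance when $(a,b,N,m)=(3,2,4,1)$. Such cases need a limiting argument.

Costas-Santos and Sánchez-Lara [4] and Odake and Sasaki [5] prove related factorizations. These concern degrees $n>N$, whereas $n\le N$ in Theorem A.

**Theorem B.** The proof in [1] takes the orthogonality relation and norm formula for the multivariate Hahn polynomials of Karlin and McGregor [6]. It continues them analytically in the parameters and observes that the norm becomes zero. That deduction is brief, but it rests on the full multivariate norm evaluation. Also, outside $H(\ell,N)$ formula (2) can take the form $0/0$, as for $\ell=(3,2)$, $N=4$, $\nu=3$.

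**Theorem C.** The proof in [2] imports the same orthogonality relation and spends two sections proving $|H|=|V|$ by counting lattice points. Scarabotti [7], extending work of Dunkl, had constructed such bases for general $\ell$ using representations of the symmetric group.

**What is new.** The contribution is the proofs. I know of no proofs of Theorems A and B as stated other than those in [1].

- For Theorem A, we expand both sides by the product rule and find that they agree term by term. There is no case distinction and no vanishing denominator.
- For Theorem B, we show that a nonzero factor passes the inequality $0\le y_j\le a_j$ from $j$ to $j-1$. This replaces the Karlin–McGregor theory and its analytic continuation.
- For Theorem C, one induction gives orthogonality, the norms and an explicit bijection $V\to H$.

The two lemmas below are classical identities, and each is proved here in a few lines. Lemma 1 is equivalent to [3, 7.4.4.86]. Applying it to both sides of Theorem A imitates the usual derivation of Euler's ${}_2F_1$ transformation from Pfaff's. Formula (5) is, up to sign, Dunkl's form of the Hahn polynomials (see [7, §2.1]). Lemma 2 is van der Waerden's generating function for Clebsch–Gordan coefficients [8]. The induction in Section 5 is an elementary version of iterated Clebsch–Gordan coupling, the tree method of [7].

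## 3. Proof of Theorem A

For $(\gamma)_n(\delta)_n\neq0$, put

$$
F_n(\alpha,\beta;\gamma,\delta)=\sum_{k=0}^n(-1)^k\binom nk\frac{(\alpha)_k(\beta)_k}{(\gamma)_k(\delta)_k}.
$$

This is symmetric in $\gamma$ and $\delta$.

**Lemma 1.**

$$
(\gamma)_n\,F_n(\alpha,\beta;\gamma,\delta)=\sum_{i=0}^n\binom ni(\delta-\beta)_i\,\frac{(\alpha)_i}{(\delta)_i}\,(\gamma-\alpha)_{n-i}.
$$

*Proof.* Let $Df(k)=f(k)-f(k+1)$, and take $f(k)=(\alpha)_k/(\gamma)_k$ and $g(k)=(\beta)_k/(\delta)_k$. Iterating the product rule $D(fg)(k)=Df(k)\,g(k)+f(k+1)\,Dg(k)$ gives

$$
F_n=D^n(fg)(0)=\sum_{i=0}^n\binom ni\,D^{n-i}f(i)\,D^ig(0).
$$

By induction on $r$, we have $D^rf(k)=(\gamma-\alpha)_r(\alpha)_k/(\gamma)_{k+r}$ for $k+r\le n$, and likewise for $g$. Substituting gives the lemma. ∎

*Proof of Theorem A.* Since $a+b=p+q-s$, the two Hahn polynomials in the theorem are

$$
Q_n=F_n(-x,\,m-q;\,-p,\,-q),\qquad Q_m=F_m(-x,\,n-q;\,1-s,\,-q).
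$$

No denominator vanishes, because $m<n\le p\le q$ and $m\le s-1$. Since $(-m)_i=0$ for $i>m$, Lemma 1 gives

$$
\begin{aligned}
(-p)_n\,Q_n&=\sum_{i=0}^m\binom ni(-m)_i\,\frac{(-x)_i}{(-q)_i}\,(x-p)_{n-i},\\
(1-s)_m\,Q_m&=\sum_{i=0}^m\binom mi(-n)_i\,\frac{(-x)_i}{(-q)_i}\,(x-s+1)_{m-i}.
\end{aligned}
$$

Now $\binom ni(-m)_i=\binom mi(-n)_i$, and

$$
(x-p)_{n-i}=(x-p)(x-p+1)\cdots(x-s)\cdot(x-s+1)_{m-i}.
$$

So each term of the first sum is $\prod_{j=s}^p(x-j)$ times the corresponding term of the second. ∎

## 4. Proof of Theorem B

Clear denominators by setting $R_n(x,y;a,b)=(-a)_n(-x-y)_n\,Q_n(x;a,b,x+y)$. That is,

$$
R_n(x,y;a,b)=\sum_{k=0}^n\binom nk[x]_k\,(n-a-b-1)_k\,(k-a)_{n-k}\,(k-x-y)_{n-k}. \tag{3}
$$

This is a polynomial in all four arguments.

**Lemma 2.** *For $a,b,n\in\mathbb N_0$,*

$$
\sum_{x=0}^a\sum_{y=0}^b\binom ax\binom by R_n(x,y;a,b)\,u^xv^y=[a]_n[b]_n\,(v-u)^n(1+u)^{a-n}(1+v)^{b-n}. \tag{4}
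$$

*Proof.* Lemma 1 with $(\alpha,\beta;\gamma,\delta)=(-x,\,n-a-b-1;\,-x-y,\,-a)$ gives

$$
R_n(x,y;a,b)=\sum_{i+k=n}(-1)^i\binom ni[x]_i\,[y]_k\,[a-i]_k\,[b-k]_i. \tag{5}
$$

Both sides are polynomials, so (5) holds for all values of the arguments. We have

$$
\sum_x\binom ax[x]_i\,u^x=[a]_i\,u^i(1+u)^{a-i},\qquad [a]_i[a-i]_k=[a]_n,
$$

and likewise for $y$ and $b$. By the binomial theorem, the left side of (4) therefore equals

$$
[a]_n[b]_n(1+u)^a(1+v)^b\Big(\frac v{1+v}-\frac u{1+u}\Big)^n,
$$

which is the right side. ∎

The right side of (4) is zero unless $n\le\min(a,b)$. When $n\le\min(a,b)$, all its monomials have total degree between $n$ and $a+b-n$. Hence, for integers $0\le x\le a$ and $0\le y\le b$,

$$
R_n(x,y;a,b)\ne0\quad\Longrightarrow\quad n\le\min(a,b)\ \text{ and }\ 0\le x+y-n\le a+b-2n. \tag{6}
$$

*Proof of Theorem B.* By definition,

$$
Q_\nu(x)=\frac{R_\nu(x;\ell)}{\prod_{j=1}^d(-\ell_j)_{\nu_j}},\qquad\text{where}\quad R_\nu(x;\ell)=\prod_{j=1}^dR_{\nu_j}(x_j,y_j;\ell_j,a_j). \tag{7}
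$$

The denominator is nonzero because $\nu_j\le\ell_j$, so $Q_\nu$ is a polynomial.

Suppose $Q_\nu(x)\neq0$ for some $x\in V(\ell,N)$. Then $0\le y_d\le a_d$. Whenever $0\le y_j\le a_j$, applying (6) to the $j$-th factor and using (1) gives

$$
\nu_j\le\min(\ell_j,a_j)\qquad\text{and}\qquad 0\le y_{j-1}\le a_{j-1}.
$$

So these inequalities hold for $j=d,\dots,1$. The last one, $0\le y_0\le a_0$, reads $0\le N-|\nu|\le|\ell|-2|\nu|$, that is, $|\nu|\le\min(N,|\ell|-N)$. Hence $\nu\in H(\ell,N)$. ∎

## 5. Proof of Theorem C

**One variable.** For $a,b\in\mathbb N_0$ and $0\le M\le a+b$, let $X=V((a,b),M)$. On $X$ the first coordinate runs from $\max(0,M-b)$ to $\min(a,M)$, and $\min(x,b-y)=x-\max(0,M-b)$. Thus

$$
(x,y)\mapsto\min(x,b-y)\ \text{ is a bijection from }X\text{ onto }\{0,\dots,\min(a,b,M,a+b-M)\}. \tag{8}
$$

Let $0\le k\le n\le\min(a,b)$. Apply $u^k\partial_u^k$ to (4), set $v=u$, and take the coefficient of $u^M$. The factor $(v-u)^n$ makes the result zero unless $k=n$, and we get

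$$
\sum_X\binom ax\binom by\,[x]_k\,R_n=\delta_{kn}\,(-1)^n\,n!\,[a]_n[b]_n\binom{a+b-2n}{M-n}.
$$

Binomial coefficients are zero outside their usual range. By (3), the restriction of $R_m$ to $X$ is a linear combination of $[x]_0,\dots,[x]_m$ with last coefficient $(-1)^m[a+b-m+1]_m$. So for $m\le n$, and by symmetry for all $m,n\le\min(a,b)$,

$$
\sum_X\binom ax\binom by\,R_mR_n=\delta_{mn}\,c_n(a,b)\binom{a+b-2n}{M-n}, \tag{9}
$$

where $c_n(a,b)=n!\,[a]_n[b]_n[a+b-n+1]_n>0$.

**Induction on $d$.** We show, for all $\ell\in\mathbb N_0^{d+1}$ and $N\in\mathbb Z$, that $|V(\ell,N)|=|H(\ell,N)|$ and that for $\mu,\nu\in H(\ell,N)$,

$$
\sum_{V(\ell,N)}w_\ell\,R_\mu R_\nu=\delta_{\mu\nu}\binom{|\ell|-2|\nu|}{N-|\nu|}\prod_{j=1}^dc_{\nu_j}(\ell_j,a_j). \tag{10}
$$

For $d=0$, both sets have one element if $0\le N\le\ell_1$ and are empty otherwise. Both sides of (10) equal $\binom{\ell_1}N$.

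Let $d\ge1$, $a=\ell_d$ and $b=\ell_{d+1}$. For $0\le n\le\min(a,b)$, put

$$
\ell^{(n)}=(\ell_1,\dots,\ell_{d-1},\,a+b-2n),\qquad x^{(n)}=(x_1,\dots,x_{d-1},\,x_d+x_{d+1}-n),
$$

and write $V_n=V(\ell^{(n)},N-n)$ and $H_n=H(\ell^{(n)},N-n)$. By (1),

$$
H(\ell,N)=\bigsqcup_n H_n\times\{n\},\qquad R_{(\nu',n)}(x;\ell)=R_{\nu'}(x^{(n)};\ell^{(n)})\,R_n(x_d,x_{d+1};a,b).
$$

Split $V(\ell,N)$ into fibres by fixing $x_1,\dots,x_{d-1}$. Each fibre is a copy of $X$ with $M=x_d+x_{d+1}$, and $x^{(n)}$ is constant on it. The map $x\mapsto x^{(n)}$ identifies the fibres satisfying $n\le M\le a+b-n$ with the points of $V_n$.

By (8), the map $x\mapsto(n,x^{(n)})$ with $n=\min(x_d,b-x_{d+1})$ is therefore a bijection from $V(\ell,N)$ onto $\bigsqcup_nV_n$. The induction hypothesis gives

$$
|V(\ell,N)|=\sum_n|V_n|=\sum_n|H_n|=|H(\ell,N)|.
$$

Summing over each fibre by (9) gives

$$
\sum_{V(\ell,N)}w_\ell\,R_{(\mu',m)}R_{(\nu',n)}=\delta_{mn}\,c_n(a,b)\sum_{V_n}w_{\ell^{(n)}}\,R_{\mu'}R_{\nu'},
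$$

and (10) follows from the induction hypothesis.

**Conclusion.** The norms in (10) are positive. So the $Q_\nu$ with $\nu\in H(\ell,N)$ are $|V(\ell,N)|$ nonzero orthogonal functions on $V(\ell,N)$, and they form a basis. Formula (2) follows from (7) and (10) on rewriting, with $L=|\ell|$ and $r=|\nu|$,

$$
\frac{\binom{L-2r}{N-r}}{\binom LN}=\frac{(-N)_r(-L)_{N+r}}{(-L)_N(-L)_{2r}},\qquad
\frac{c_n(a,b)}{(-a)_n^2}=(-1)^n\frac{n!\,(-b)_n(-a-b-1)_{2n}}{(-a)_n(-a-b-1)_n}.\qquad ∎
$$

**Remark.** Unwinding the induction gives an explicit bijection $V(\ell,N)\to H(\ell,N)$: run the recursion (1) for $j=d,\dots,1$, choosing $\nu_j=\min(x_j,a_j-y_j)$ at each step. This is the familiar tensor product rule for $\mathfrak{sl}_2$ crystals.
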